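\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\def\part#1{\bigbreak\noindent{\textsc{#1}}\medbreak}
\def\itm{\smallskip\noindent$\bullet$\ \,}
\newcommand{\itb}{\bfseries\itshape}
\def\bz{\mathbb Z}
\def\bq{\mathbb Q}
\def\bc{\mathbb C}
\def\fp{\mathbb F_p}
\def\oh{\widehat{\mathfrak o}}
\def\br#1{\langle #1\rangle}
\def\leg#1#2{(#1\,|\,#2)}
\def\tr{\operatorname{tr}}
\def\Ad{\operatorname{Ad}}
\def\li{\operatorname{li}}

\begin{document}

\title{Quantum orders of $3$-manifolds and truncated periods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The quantum order of a 3-manifold at a prime $p$ is the valuation of its quantum $SO(3)$-invariant. Cochran and Melvin bounded it below in terms of the first Betti number and the Milnor degree. It is shown here that whether this bound is attained can depend on a $p$-adic regulator. For zero surgery on the Bing double of a knot, the leading coefficient of the invariant is computed from the Alexander polynomial by means of finite logarithms. For the figure eight knot and $p>5$, the order exceeds the bound exactly at the Wall--Sun--Sun primes.

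More generally, the truncation mod $p$ of the integral over the unit cube of any rational function regular at the origin is the leading coefficient of some 3-manifold. This includes all Fermat quotients and all finite multiple zeta values.
\end{abstract}

\maketitle
\setcounter{section}{-1}
\parskip 4pt

\section{Introduction}

This paper concerns the way in which the quantum order of a 3-manifold, introduced in \cite{CM1} and used in \cite{CM2} to compute Milnor degrees, depends on the prime.

Throughout, 3-manifolds are closed, connected and oriented, $p\ge5$ is a prime, $\zeta$ is a primitive $p$th root of unity, and
$$
h=1-\zeta, \qquad j=(p-3)/2.
$$
The quantum $SO(3)$-invariant $\tau_p$ is normalized to be $1$ on $S^3$. Its value on $S^1\times S^2$, denoted $D$, has $h$-adic valuation $j$. The rescaled {\itb quantum order} $\oh_p(M)$ is the valuation of $\tau_p(M)$ divided by $j$. Cochran and Melvin proved that
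$$
\oh_p(M)\ \ge\ b_p\,\frac{\mu-1}{\mu+1}
$$
where $b_p$ is the mod $p$ first Betti number and $\mu$ is the Milnor degree, the supremum over surgery presentations of $M$ of the degree of the first nonvanishing $\bar\mu$-invariant. For their examples, the zero surgeries on iterated Bing doubles of the Hopf link, equality holds at every $p$. What decides the order in general?

To make this precise, say that $M$ has {\itb leading coefficient} $a_p\in\fp$ {\itb in order} $e$ if $\tau_p(M)/D^e$ lies in $\bz[\zeta]$ and reduces to $a_p$ mod $h$. In that case $\oh_p(M)\ge e$, with equality exactly when $a_p\ne0$.

In low Betti number these coefficients are algebraic in nature. For rational homology spheres, Murakami \cite{Mu} and Ohtsuki \cite{O1} showed that up to a Legendre symbol, each coefficient in the expansion of $\tau_p$ in $h$ is the reduction of a fixed rational number. For Betti number one, Ohtsuki \cite{O2} expressed the coefficients by residues at the zeros of the Alexander polynomial. It will be seen that logarithms appear as soon as the Betti number is two, and that from then on the coefficients include the mod $p$ analogues of a very general class of periods.

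Here is that class. Let $R=\sum c_m x^m$ be the Taylor series of a rational function in $\bq(x_1,\dots,x_r)$ that is regular at the origin. Its {\itb truncated period} is the sequence, defined for all but finitely many $p$, of residues
$$
I_p(R)\ =\sum_{0<m_1,\dots,m_r<p}\frac{c_m}{m_1\cdots m_r}\ \in\ \fp .
$$
It is obtained by integrating $R\,dx_1\cdots dx_r/x_1\cdots x_r$ over the unit cube term by term, keeping the terms with all $m_i>0$ and stopping just before $p$ enters a denominator.

In section 1 the quantum invariant is used to define a mod $p$ version of Haar measure on $SU(2)^b$, and its values on commutators are found.

In section 2 this gives a closed formula for the leading coefficient of zero surgery on the Bing double of any knot, a manifold of infinite Milnor degree. For the figure eight knot it is
$$
\leg p5\,\frac{L_p-1}{2p}
$$
where $L_p$ is the $p$th Lucas number. Higher genus versions of the construction produce finite polylogarithms of every odd weight.

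Section 3 contains the main result, Theorem~\ref{thm:main}: {\it every truncated period is the leading coefficient of a 3-manifold}. Consequently there are 3-manifolds, of each finite Milnor degree greater than one, whose order jumps exactly at the Wieferich primes, or exactly at the zeros of any given finite multiple zeta value, apart from finitely many exceptions. The topological input is a formula for the cables of a null-homotopic knot (Lemma~\ref{lem:cable}, proved in the appendix). No converse to the theorem is proved, and the size of the jumps is not determined.

Several ingredients have earlier sources. The functional of section 1 is a root of unity version of the Yang--Mills measure of \cite{BFK}, its integrality is a case of the divisibility results of Gilmer and Masbaum \cite{GM}, and its values on commutators are the Frobenius formula underlying Witten's volume calculations \cite{W}. March\'e \cite{Ma} related the first order term of a skein to twisted self-linking, and determinants like that of Lemma~\ref{lem:cable} occur in the work of Garoufalidis and Kricker \cite{GK} on boundary links. That sums at roots of unity can reduce to finite multiple zeta values was observed, in a purely algebraic setting, by Bachmann, Takeyama and Tasaka \cite{BTT}.

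A few examples show the range of truncated periods.

\itm They form an algebra over $\bq$. Functions of disjoint sets of variables have multiplicative periods, and multiplying $R$ by a new variable does not change its period, so any two periods can be added.

\itm The function $x/(1+x)$ has period $\sum(-1)^{m-1}/m\equiv(2^p-2)/p$, which vanishes exactly at the Wieferich primes. Other Fermat quotients are sums of periods of the functions $ax/(1-ax)$.

\itm Every finite multiple zeta value \cite{Ka}
$$
\sum_{0<m_1<\dots<m_d<p} m_1^{-k_1}\cdots m_d^{-k_d}
$$
is a truncated period. Let $X_i$ be a product of $k_i$ variables, all distinct, and take $R=\prod_i X_i\cdots X_d/(1-X_i\cdots X_d)$. For $(k_1,k_2)=(1,2)$ the sum is $\pm3B_{p-3}$, a multiple of the Bernoulli number that vanishes at the Wolstenholme primes.

\section{Haar measure mod $p$}

In this section the quantum invariant of links in $\#^bS^1\times S^2$ is reduced mod $h$ to a linear functional on classical characters.

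\part{Skein theory}

Let $U$ be the $b$-component unlink. Let $H=P\times[0,1]$ be the standard handlebody in its complement, where $P$ is a disk with $b$ holes, one for each component. The group $\Pi=\pi_1H$ is free on the meridians $g_1,\dots,g_b$. Write $S$ for the Kauffman bracket skein module of $H$ over $\bz[A^{\pm1}]$, an algebra under stacking, and set
$$
\delta=-A^2-A^{-2},\qquad \eta=A-A^{-1},\qquad \lambda_k=-A^{2k+2}-A^{-2k-2}.
$$
Note that $\delta-\lambda_k$ is divisible by $\eta^2$. For a framed knot $C$ and a polynomial $\varphi(x)$, the skein $\varphi(C)$ is obtained by replacing $x^n$ with $n$ parallel copies of $C$.

The quotient $\bar S=S/(A+1)$ embeds in the ring of functions on $\operatorname{Hom}(\Pi,SL_2\bc)$, with a link going to the product of the functions $-\tr$ of its components \cite{Bu,PS}. The image of $s\in S$ is written $\bar s$. In particular $\bar S$ contains the functions
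$$
y(w)\ =\ 4-(\tr w)^2\ =\ 3-\tr\Ad w \qquad (w\in\Pi).
$$
If $\Ad w$ has eigenvalues $1,t,t^{-1}$ then $y(w)=2-t-t^{-1}$. The characters $\chi_m=t^{-m}+\dots+t^m$ are polynomials in $y$, and expanding $(t^{1/2}-t^{-1/2})^{2n+1}$ gives
\begin{equation}\label{eq:expand}
y^n=\sum_{m=0}^n(-1)^m\binom{2n+1}{n-m}\chi_m .
\end{equation}

Let $e_c$ be the Chebyshev polynomials, with $e_0=1$, $e_1=x$ and $e_{c+1}=xe_c-e_{c-1}$, and set $d_c=e_c(\delta)$. At $A=-1$ the skein $e_{2m}(C)$ becomes $\chi_m$, and $d_c$ becomes $(-1)^c(c+1)$.

Now specialize to $A=-\zeta$, so that $A+1=h$, and put $\omega=\sum_{c=0}^jd_ce_c$. The following facts are standard \cite{BHMV,Li}. First
\begin{equation}\label{eq:omega}
\omega=d_j\prod_{k=1}^j(x-\lambda_k),\qquad \omega(\delta)=D^2=-p/(A^2-A^{-2})^2 .
\end{equation}
Second, the bracket of a link in $S^3$ vanishes if some component is cabled by $\prod_{k=0}^j(x-\lambda_k)$. Third, if $M$ is zero surgery on an $m$-component link $L$ with vanishing linking numbers, then $\tau_p(M)=\br{\omega(L)}/D^m$.

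Since $p\equiv-h^{p-1}$ mod $h^p$, it follows from \eqref{eq:omega} that $\eta^{2j}/D^2$ is an algebraic integer congruent to $4$ mod $h$.

\part{The functional}

For $s\in S\otimes\bz[\zeta]$ define
$$
\Lambda(s)=\br{s\cup\omega(U)}/D^{2b}.
$$

A {\itb genus $g$ curve} in $H$ will mean the boundary of a standard unknotted surface of genus $g\ge1$, made from a disk and $2g$ bands, each band encircled by its own component of $U$. This curve is an unknot that represents a product of $g$ commutators. For $g=1$ it forms the Borromean rings with the two components of $U$.

\begin{proposition}\label{prop:haar}
The functional $\Lambda$ takes values in $\bz[\zeta]$, and so induces a map $\bar S\to\fp$, also denoted $\Lambda$. This map has the following properties.

$(a)$ It vanishes on the ideal generated by the elements $y(w)^{j+1}$.

$(b)$ For $0\le m\le j$, its value on $\chi_m(y(w))$ is $(2m+1)^{1-2g}$ if $w$ is a genus $g$ curve. If $w$ is a generator $g_i$, the value is $1$ for $m=0$ and $0$ otherwise.

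$(c)$ It is multiplicative on products of polynomials in such elements $y(w)$ that involve disjoint sets of generators.
\end{proposition}

\begin{proof}
The numbers $d_0,\dots,d_{p-2}$ are units in $\bz[\zeta]$, so the Jones--Wenzl idempotents $f_0,\dots,f_{p-1}$ are defined over this ring. By Wenzl's recursion, the strands through a disk bounded by a component of $U$ can be written as an integral combination of diagrams that pass through a single $f_c$ with $c\le p-2$, together with diagrams that contain $f_{p-1}$. The latter evaluate to zero because $d_{p-1}=0$. Encircling $f_c$ by $\omega$ multiplies it by $\omega(\lambda_c)$. Since $\lambda_c=\lambda_{p-2-c}$, this is $D^2$ for $c=0$ or $p-2$, and is $0$ otherwise. Integrality follows.

For (a), let $C$ be a knot representing $w$. Then $\Lambda$ kills every multiple of $C$ cabled by $\prod_{k=0}^j(x-\lambda_k)$. Mod $h$ this polynomial is $(x+2)^{j+1}$, which divides $(4-x^2)^{j+1}$.

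For (b), cable the curve by $e_{2m}$. The statement for a generator is immediate from the first paragraph. For a genus $g$ curve, each band carries two strands colored $2m$. Only the trivial channel survives $\omega$, so each band is cut, at the cost of a factor $D^2/d_{2m}$. What remains is a trivial circle of value $d_{2m}$. Hence the result is $d_{2m}^{1-2g}\equiv(2m+1)^{1-2g}$.

In (c) the curves, together with their components of $U$, can be placed in disjoint balls.
\end{proof}

For a generator, \eqref{eq:expand} gives $\Lambda(y^n)=\frac12\binom{2n+2}{n+1}$ when $n\le j$. Since $\binom{2k}k\equiv(-4)^k\binom{j+1}k$ for $k\le j+1$, this can be written as
\begin{equation}\label{eq:plain}
\Lambda(\varphi(y))\equiv\tfrac12\,[y^j]\,(y-4)^{j+1}\varphi(y),\qquad\text{and in particular}\quad \Lambda(y^j)\equiv-\tfrac12(-1)^j .
\end{equation}
Here $[y^j]$ extracts a coefficient. The congruences $j\equiv-3/2$, $4^j\equiv1/4$ and $j!^2\equiv4(-1)^j$ will be used freely.

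\section{Bing doubles}

This section treats a natural family of manifolds of infinite Milnor degree, for which the Cochran--Melvin bound reads $\oh_p\ge b_p$.

\part{Finite polylogarithms}

Let $U$ have $2g$ components and let $B$ be a genus $g$ curve. Tie a knot $K$, without twisting, into the strands of $U$ that pass through a disk bounded by $B$. The result is a boundary link, which for $g=1$ is the Bing double of $K$. Write $M_g(K)$ for its zero surgery.

The Alexander polynomial of $K$ will be regarded as a polynomial $\Delta(y)$ in $y=2-t-t^{-1}$, with $\Delta(0)=1$. The {\itb finite polylogarithm} of weight $\nu$ is
$$
\li_\nu(x)=\frac1{1-x^p}\sum_{0<k<p}\frac{x^k}{k^\nu},
$$
normalized as in its relation to the $p$-adic polylogarithm \cite{Be}.

\begin{theorem}\label{thm:bing}
Set $\nu=2g-1$, and write $1/\Delta=\sum_{m=0}^jc_m\chi_m$ in $\fp[y]/(y^{j+1})$. Then $M_g(K)$ has leading coefficient
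$$
a_p=\sum_{m=0}^j\frac{c_m}{(2m+1)^\nu}
$$
in order $2g$. Suppose that $\Delta$ mod $p$ is nonconstant and has simple roots $y_i\ne4$, and choose $\beta_i\in\bar{\mathbb F}_p$ with $y_i=-(\beta_i-\beta_i^{-1})^2$. Then
$$
a_p=\sum_i\frac{\li_\nu(\beta_i)-\li_\nu(-\beta_i)}{2(\beta_i+\beta_i^{-1})\,\Delta'(y_i)} .
$$
\end{theorem}

The proof is given after some consequences. These rest on the congruence
\begin{equation}\label{eq:log}
(1-x)^p\equiv1-x^p-p\sum_{0<k<p}x^k/k \pmod{p^2}.
\end{equation}
Recall that a prime $p>5$ is a {\itb Wall--Sun--Sun prime} if the Lucas number $L_p$ is congruent to $1$ mod $p^2$; see \cite{SS}.

\begin{corollary}\label{cor:wss}
$(a)$ If $K$ is the figure eight knot and $p>5$, then $a_p=\leg p5(L_p-1)/2p$ for $M_1(K)$. Thus $\oh_p>2$ if and only if $p$ is a Wall--Sun--Sun prime.

$(b)$ If $K$ is a trefoil, then $\oh_p(M_1(K))>2$ if and only if $(2+\sqrt3)^{p-\leg3p}\equiv1$ mod $p^2$.
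\end{corollary}

\begin{proof}
In (a), $\Delta=1+y$ and $\beta$ is the golden ratio, so $\beta+\beta^{-1}=\sqrt5$. Put $\psi=\beta^p$ and $\ell=(L_p-1)/p$. We have $\psi+(1-\beta)^p=L_p$ and $(1+\beta)^p=\psi^2=L_p\psi+1$. So by \eqref{eq:log}
$$
\li_1(\beta)=-\ell/(1-\psi),\qquad \li_1(-\beta)=-\ell\psi/(1+\psi).
$$
As $\psi^2\equiv\psi+1$, the difference is $\ell(2\psi-1)\equiv\ell\,\leg p5\sqrt5$.

In (b), $\Delta=1-y$ and $\beta=e^{\pi i/6}$. Put $\varepsilon=(1+\beta)/(1-\beta)=i(2+\sqrt3)$. Its Frobenius conjugate is $\varepsilon'=(1+\beta^p)/(1-\beta^p)$, and \eqref{eq:log} gives
$$
(2+\sqrt3)^{p-\leg3p}\ =\ \varepsilon^p/\varepsilon'\ \equiv\ 1+p\,(\li_1(\beta)-\li_1(-\beta))\pmod{p^2}. \qedhere
$$
\end{proof}

The condition in (b) holds for $p=103$. No Wall--Sun--Sun prime is known, although infinitely many are expected. So to decide whether the figure eight example attains the Cochran--Melvin bound at all large primes is to settle an old problem in number theory.

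\begin{corollary}
For every $p\ge5$ there is a manifold homology cobordant to $\#^2S^1\times S^2$ with $\oh_p>2$. Thus the quantum order is not a homology cobordism invariant.
\end{corollary}

\begin{proof}
Let $J$ be a knot with Alexander polynomial $1+ny^j$, and let $K=J\#{-J}$. Then $K$ and its Bing double are slice, and $1/\Delta\equiv1-2ny^j$. By \eqref{eq:expand}, a genus one curve has
$$
\Lambda(y^j)=\sum_{m=0}^j\frac{(-1)^m}{2m+1}\binom{p-2}{j-m}\equiv\frac{(-1)^j}4 ,
$$
since each term is $-(-1)^j/2$. Take $n=2(-1)^j$.
\end{proof}

\part{Proof of the formula}

By Habiro's cyclotomic expansion \cite{H2}, there are $C_n\in\bz[A^{\pm1}]$ such that the normalized Jones polynomial of $K$ with color $c$ is $\varphi(\lambda_c)$, where
$$
\varphi(x)=\sum_{n\ge0}C_n\prod_{k<n}(x^2-\lambda_k^2).
$$
At $A=-1$ this series becomes $1/\Delta(4-x^2)$, by the Melvin--Morton--Rozansky theorem \cite{BG}.

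Decompose the strands of $\omega(U)$ through the disk bounded by $B$ into colors, working over $\bq(A)$. On the color $c$, tying $K$ and encircling by $\varphi(B)$ both multiply by $\varphi(\lambda_c)$. So if $\varphi$ is cut off after enough terms, then $\tau_p(M_g(K))/D^{2g}=\Lambda(\varphi(B))$. The first formula now follows from Proposition~\ref{prop:haar}.

For the second, partial fractions reduce the problem to the function $1/(y-y_0)$, where $y_0=-(\beta-\beta^{-1})^2$. Set $r_m=\beta^{p-2m-1}-\beta^{-(p-2m-1)}$, so that $r_{j+1}=0$ and $r_{m-1}+r_{m+1}=(2-y_0)r_m$. Also $(2-y)\chi_m=\chi_{m-1}+\chi_{m+1}$, where $\chi_{-1}=-\chi_0$, and $\chi_{j+1}\equiv(-y)^{j+1}=0$. Therefore
$$
(y-y_0)\sum_{m=0}^jr_m\chi_m\ =\ r_{-1}+r_0\ =\ (\beta+\beta^{-1})(\beta^p-\beta^{-p}).
$$
The right side is nonzero because $y_0\ne0,4$. Substituting $k=p-2m-1$ in the first half of $r_m$ and $k=2m+1$ in the second, and using that $\nu$ is odd, we find
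\begin{align*}
\sum_{m=0}^j\frac{r_m}{(2m+1)^\nu}
&=-\sum_{\substack{0<k<p\\ k\text{ even}}}\frac{\beta^k}{k^\nu}-\beta^{-p}\sum_{\substack{0<k<p\\ k\text{ odd}}}\frac{\beta^k}{k^\nu}\\
&=\tfrac12(\beta^p-\beta^{-p})\,(\li_\nu(\beta)-\li_\nu(-\beta)).
\end{align*}
Dividing by $r_{-1}+r_0$ completes the proof. \hfill$\square$

\begin{remark}
\textup{Suppose that the complex roots of $\Delta$ are simple and lie off $[0,4]$, and choose $|\beta_i|<1$. The same calculation shows that the Haar integral of $1/\Delta(y(B))$ over $SU(2)^{2g}$ is given by the formula of Theorem~\ref{thm:bing}, with the classical polylogarithm in place of $\li_\nu$. Thus $a_p$ is the mod $p$ counterpart of an integral over the space of flat connections.}
\end{remark}

\section{Realization of truncated periods}

The commutator in section 2 supplied the denominators $2m+1$. In this section several commutators are coupled, by surgery on null-homotopic knots, to produce an arbitrary truncated period.

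\begin{theorem}\label{thm:main}
For every rational function $R\in\bq(x_1,\dots,x_r)$ regular at the origin, there is a $3$-manifold $M$ with $H_1M\cong\bz^{4r+8}$ that has leading coefficient $I_p(R)$ in order $4r+6$ for all but finitely many primes $p$.
\end{theorem}

The Milnor degree places no restriction on the set of primes at which the order jumps:

\begin{corollary}\label{cor:degree}
For every such $R$ and every integer $d\ge2$, there are a $3$-manifold $M$ of Milnor degree $d$ and an integer $e$ with the following property. For all but finitely many $p$ we have $\oh_p(M)\ge e$, with strict inequality if and only if $I_p(R)=0$.
\end{corollary}

Both are proved at the end of the section.

\part{Null-homotopic knots}

A null-homotopic knot $C\subset H$ with the zero framing lifts to the universal cover of $H$, and has an {\itb equivariant self-linking}
$$
W(C)=\sum_{w\in\Pi}\ell k(\tilde C,w\tilde C)\,w\ \in\ \bz\Pi .
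$$
The coefficient of $1$ is the framing of the lift. Let $\Ad W$ be the corresponding $3\times3$ matrix of functions on $\operatorname{Hom}(\Pi,SL_2\bc)$.

\begin{lemma}\label{lem:cable}
The skein obtained by cabling $C$ with $(x-\delta)^n$ has the form $\eta^ns_n$ with $s_n\in S$, and
$$
\sum_{n\ge0}\bar s_n\,\frac{\theta^n}{n!}\ =\ \det(1-2\theta\Ad W(C))^{-1/2}.
$$
\end{lemma}

This is proved in the appendix. To use it we need a supply of knots. Let $I$ be the augmentation ideal of $\bz\Pi$, and let $f\mapsto f^*$ be the involution that inverts group elements.

\begin{lemma}\label{lem:knots}
If $f\in I^k$ with $k\ge1$, then there is a zero framed null-homotopic knot $C$ with $W(C)=f+f^*$. The link $U\cup C$ is obtained from an unlink by $C_{k+1}$-moves, and so has Milnor degree greater than $k$.
\end{lemma}

\begin{proof}
The element $f$ is a sum of terms $\pm w(g_{i_1}-1)\cdots(g_{i_k}-1)$. Start with a trivial knot $C$ and add one term at a time.

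Let $H^{k+1}$ be the $(k+2)$-component iterated Bing double of the Hopf link in which one component $\gamma$ is the nested commutator of the meridians of the others. Band sum those others to the components $i_1,\dots,i_k$ of $U$ and to $C$. They form an unlink, so this does not change $U\cup C$. The bands can be chosen so that $\gamma$ becomes a curve in $H-C$ representing $[g_{i_1},[\,\dots,[g_{i_k},m]\dots]]$, where $m$ is a meridian of $C$.

The curve $\gamma$ is trivial in $H$, as $H^{k+1}$ is Brunnian, and its equivariant linking with $C$ is $(g_{i_1}-1)\cdots(g_{i_k}-1)$. Band sum $\gamma$ to $C$ along a path given by $w$, with the appropriate orientation. This adds the required term and its conjugate to $W(C)$. The whole operation is a $C_{k+1}$-move, and such moves preserve Milnor invariants of length at most $k+1$ \cite[\S7]{H1}.
\end{proof}

The next lemma turns an arbitrary polynomial in characters into a self-linking. Fix a generator $a$, set $T=\Ad(a-a^{-1})$, and set $Y_a=y(a)(y(a)-4)$. In an orthonormal basis $T$ is skew, and $T^2$ has eigenvalues $0,Y_a,Y_a$.

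\begin{lemma}\label{lem:poly}
Let $F$ be an integer polynomial in the functions $y(w)$. There is a zero framed null-homotopic knot $C$ such that $\omega(C)=\eta^js$, with
$$
s\equiv d_j\,j!\,(4FY_a)^j \pmod h .
$$
If $F$ is divisible by a product of $k$ of the $y(w)$, then $C$ can be obtained from an element of $I^{2k+2}$ as in Lemma~$\ref{lem:knots}$.
\end{lemma}

\begin{proof}
For $Q\in SO(3,\bc)$ and a skew matrix $N$, we have
$$
(\tr Q)N=QNQ^{-1}+Q^{-1}N+NQ .
$$
Indeed, identify skew matrices with vectors. Then $QNQ^{-1}$ corresponds to the action of $Q$, and $Q^TN+NQ$ to that of $\tr Q-Q$.

So consider the operator on $\bz\Pi$ given by
\begin{align*}
f\ \longmapsto\ &\ 3f-wfw^{-1}-w^{-1}f-fw\\
=\ &\ (2-w-w^{-1})f+f(2-w-w^{-1})-(w-1)f(w^{-1}-1).
\end{align*}
It preserves the condition $f^*=-f$, multiplies $\Ad f$ by $y(w)$ when that condition holds, and carries $I^k$ into $I^{k+2}$. Starting from $a-a^{-1}$, we obtain $f$ with $f^*=-f$ and $\Ad f=FT$.

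Apply Lemma~\ref{lem:knots} to $f\cdot(a-a^{-1})$. The resulting knot has $\Ad W(C)=2FT^2$. The series in Lemma~\ref{lem:cable} is then $1/(1-4\theta FY_a)$, so $\bar s_n=n!\,(4FY_a)^n$.

Finally expand $\omega$ in powers of $x-\delta$, using \eqref{eq:omega}. The coefficient of $(x-\delta)^n$ is divisible by $\eta^{2(j-n)}$. So the term $n=j$ contributes $\eta^jd_js_j$, and all the others are divisible by $\eta^{j+1}$.
\end{proof}

\part{Polynomials and their powers}

Call $y(g_i)$ a {\itb plain variable}, and call $y(w)$ a {\itb commutator variable} if $w$ is a genus one curve. Different variables will always involve disjoint sets of generators. By Proposition~\ref{prop:haar}, $\Lambda$ acts on them one at a time, and the $(j+1)$st power of each may be set equal to zero. Write $\mathcal L$ for the action of $\Lambda$ on the commutator variables alone, so that $\mathcal L(\chi_m(z))=1/(2m+1)$ for $m\le j$.

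\begin{proposition}\label{prop:power}
Let $F$ and $G$ be polynomials over $\bq$ in plain variables $y_1,\dots,y_n$ and commutator variables $z_1,\dots,z_r$. There is a $3$-manifold $M$ with $H_1M\cong\bz^{n+2r+8}$ that has leading coefficient
$$
\mathcal L\,[y_1^j\cdots y_n^j]\,GF^j
$$
in order $n+2r+6$ for all but finitely many $p$.
\end{proposition}

\begin{proof}
Take $b=n+2r+6$. Besides the generators used by the $y_i$ and $z_i$, this allows for four plain variables $\xi_1,\dots,\xi_4$ and two more generators $a_1,a_2$.

Let $F_1,F_2$ be integer polynomials in the $y_i$, $z_i$ and $\xi_i$. Let $C_1,C_2$ be the knots given by Lemma~\ref{lem:poly} for $(F_1,a_1)$ and $(F_2,a_2)$, placed in different layers of $H$. Let $M$ be zero surgery on $U\cup C_1\cup C_2$, whose linking numbers all vanish. Then
$$
\tau_p(M)/D^b=\Lambda(\omega(C_1)\,\omega(C_2))/D^2 .
$$
This is integral, by Lemma~\ref{lem:poly}. By \eqref{eq:plain} we have $\Lambda(Y_a^j)\equiv-1/8$, and so the leading coefficient is
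\begin{equation}\label{eq:two}
4\,d_j^2\,j!^2\,16^j\,(-1/8)^2\,\Lambda(F_1^jF_2^j)\ \equiv\ 2^{-8}(-1)^j\Lambda(F_1^jF_2^j).
\end{equation}

For an integer $\alpha$ and a polynomial $G_0$ in the $y_i$ and $z_i$, both to be chosen, set $\sigma=\xi_1+\dots+\xi_4$ and
$$
F_1=\alpha F\prod_i(y_i-4),\qquad F_2=\alpha\sigma^2\xi_3\xi_4+\sigma^4G_0 .
$$
The polynomial $F_2^j$ is homogeneous of degree $4j$ in the $\xi_i$, so $\Lambda$ detects only its coefficient of $(\xi_1\xi_2\xi_3\xi_4)^j$. That coefficient is
$$
\sum_{k=0}^j\binom jk\alpha^{j-k}G_0^k\,\frac{(2j+2k)!}{j!^2\,k!^2}.
$$
For $k\ge2$ the numerator $(2j+2k)!$ is divisible by $p$ and the denominator is not. The two remaining terms give
$$
\binom{2j}j\alpha^j(1-3G_0/\alpha),\qquad\text{where}\quad\binom{2j}j\equiv-\tfrac18(-1)^j .
$$
Now apply \eqref{eq:plain} to the $\xi_i$ and the $y_i$. Since $\alpha^{2j}\equiv\alpha^{-2}$ and $(y_i-4)^{2j+1}\equiv-4(y_i-4)^{-2}$, the coefficient \eqref{eq:two} becomes
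$$
c\,\alpha^{-2}\,\mathcal L\,[y_1^j\cdots y_n^j]\ \frac{(1-3G_0/\alpha)\,F^j}{\prod(y_i-4)^2},\qquad c=-2^{-15}(-2)^n .
$$
So take
$$
G_0=\frac\alpha3\Big(1-c^{-1}\alpha^2G\prod(y_i-4)^2\Big),
$$
with $\alpha\ne0$ divisible by $3$ and by all denominators of $F$ and $c^{-1}G$. Then $F_1$ and $F_2$ are integer polynomials that do not depend on $p$, and the required formula holds whenever $p\nmid\alpha$.
\end{proof}

\part{Realization}

\begin{proof}[Proof of Theorem~$\ref{thm:main}$]
First consider a series $f=\sum c_mx^m$ in one variable. Set
$$
O(u)=\sum_{k\ge0}c_{2k+1}u^k,\qquad E(u)=\sum_{k\ge0}c_{2k+2}u^k,
$$
$$
X(u,z)=\sum_{k\ge0}\chi_k(z)u^k=\frac{1+u}{1-(2-z)u+u^2},
$$
and define
$$
f^\sharp(u,v,z)=\frac{O(u)X(v,z)}{1-uv}-\frac{E(u)X(u,z)}{1-v}.
$$
The coefficient of $u^jv^j$ in $f^\sharp$ is $\sum_{k=0}^j(c_{2k+1}-c_{p-2k-1})\chi_k(z)$. Since $p-2k-1\equiv-(2k+1)$, it follows that
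$$
\mathcal L\,[u^jv^j]\,f^\sharp\ \equiv\ \sum_{0<m<p}c_m/m .
$$

The operation $f\mapsto f^\sharp$ is linear. It carries rational functions regular at the origin, in any number of additional variables, to functions of the same kind. Apply it to $R$ in each of its variables. The result is a rational function $P/Q$ of $2r$ plain variables $y_i$ and $r$ commutator variables $z_i$, with $Q(0)=1$ and
$$
\mathcal L\,[y_1^j\cdots y_{2r}^j]\,P/Q\ \equiv\ I_p(R)
$$
for all but finitely many $p$.

Modulo $p$ and the $(j+1)$st powers of the variables we have $Q^p=1$. Hence $P/Q=PQ^2\,(Q^2)^j$, and Proposition~\ref{prop:power} applies with $G=PQ^2$ and $F=Q^2$.
\end{proof}

\begin{proof}[Proof of Corollary~$\ref{cor:degree}$]
In the construction above, multiply each of $F_1$ and $F_2$ by its own product of $d$ new plain variables. By \eqref{eq:plain} this multiplies the leading coefficient by a nonzero residue. By Lemmas~\ref{lem:knots} and \ref{lem:poly}, the surgery link now has Milnor degree greater than $d$.

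Form its split union with $H^d$, the iterated Bing double of the Hopf link with $d+1$ components. The union has Milnor degree $d$, and so does its zero surgery \cite[Theorem 2.3]{CM2}. Zero surgery on $H^d$ has $\oh_p=d-1$ for every $p$ \cite[\S3]{CM2}, and $\oh_p$ adds under connected sums.
\end{proof}

Theorem~\ref{thm:bing} shows that polylogarithms of odd weight survive in infinite Milnor degree, but the proof of Theorem~\ref{thm:main} does not reach that case.

\begin{question}
Is every truncated period the leading coefficient of a $3$-manifold of infinite Milnor degree?
\end{question}

\appendix

\section{Cables of null-homotopic knots}

This appendix contains the proof of Lemma~\ref{lem:cable}.

A null-homotopy of $C$ can be taken to be a disk whose only singularities are clasps. So $C$ is obtained from the boundary $O$ of an embedded disk by crossing changes along disjoint arcs whose interiors miss that disk. After adding trivial clasps we may assume that these changes carry the zero framing of $O$ to that of $C$. If the $k$th change has sign $\epsilon_k$ and its arc represents $w_k\in\Pi$, then
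$$
W(C)=\sum_k\epsilon_k(w_k+w_k^{-1}).
$$

Take $n$ parallel copies $O_1,\dots,O_n$ of $O$, bounding disjoint disks. The $n$-cable of $C$ is obtained by one crossing change for each $k$ and each ordered pair $(i,i')$. This change is made along a {\it chord} from $O_i$ to $O_{i'}$ that has sign $\epsilon_k$ and holonomy $w_k$, and again misses the disks.

For a set $\Gamma$ of chords, let $[\Gamma]\in S$ be the sum over $\Gamma'\subset\Gamma$ of the links obtained by changing the crossings in $\Gamma'$, with signs $(-1)^{|\Gamma-\Gamma'|}$. The $n$-cable is the sum of all the $[\Gamma]$. A copy of $O$ that meets no chord of $\Gamma$ is a split trivial circle, and contributes a factor $\delta$. So by inclusion and exclusion, the cable by $(x-\delta)^n$ is the sum of the $[\Gamma]$ for which $\Gamma$ meets every $O_i$. Regard such a $\Gamma$ as a graph with vertices $O_1,\dots,O_n$.

Two observations bound the order of $[\Gamma]$.

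\itm The skein relation gives $L_+-L_-=\eta(L_0-L_\infty)$, where $L_0$ is the oriented smoothing. So each edge contributes a factor $\eta$.

\itm If $O_i$ is a vertex of valence one, then changing its crossing turns a split circle into a meridian of another strand. So this vertex and its edge can be deleted, at the cost of the factor $\lambda_1-\delta=-\eta^2(A^2+1+A^{-2})$.

\smallskip
Consider a component of $\Gamma$ with $v$ vertices, and prune its vertices of valence one repeatedly. If it is a tree, it contributes $\eta^{2(v-1)}$, and $2(v-1)\ge v$ with equality only for a single edge. Otherwise it has a core with $v'$ vertices and $e'\ge v'$ edges, and contributes $\eta^{2(v-v')+e'}$. The exponent is at least $v$, with equality only for a cycle.

Thus every $[\Gamma]$ is divisible by $\eta^n$, which proves the first assertion. Moreover only graphs whose components are cycles or single edges contribute to $\bar s_n$, and their contributions are products over the components.

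At $A=-1$ the skein relation reads $L=-L_0-L_\infty$, so $L_0-L_\infty=L+2L_0$. The oriented smoothing interchanges two strands and changes the number of components by one. Therefore an edge of sign $\epsilon$ inserts the operator
$$
\epsilon\,(1-2\,\mathrm{flip})\ =\ -\epsilon\sum_{c=1}^3\sigma_c\otimes\sigma_c
$$
on $\bc^2\otimes\bc^2$, with one factor conjugated by the holonomy of the chord. Here the $\sigma_c$ are the Pauli matrices. Each vertex of a cycle contributes $-\tr(\sigma_c\sigma_{c'})$, which is $-2$ if $c=c'$ and $0$ otherwise. So a cycle of length $v$ contributes $2^v$ times the product of its signs times the trace of $\Ad$ of its holonomy.

Write $\mathbf W=\Ad W(C)$, and sum over the connected graphs on a given set of $v$ vertices.

\itm For $v\ge3$ there are $(v-1)!/2$ cycles through the vertices. The chords from one vertex to another sum to $\mathbf W$. The total is $\frac12(v-1)!\,2^v\tr\mathbf W^v$.

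\itm For $v=1$ the total is $2\sum\epsilon_k\tr\Ad w_k=\tr\mathbf W$, which agrees with this formula.

\itm For $v=2$ the formula gives $2\tr\mathbf W^2$. This counts the pairs of distinct chords correctly, and has an additional diagonal term $2\tr1=6$ for each chord. That is exactly the contribution of a single edge, since $\delta(\lambda_1-\delta)/\eta^2$ has the value $6$ at $A=-1$.

\smallskip
The exponential formula now gives
$$
\sum_n\bar s_n\frac{\theta^n}{n!}\ =\ \exp\sum_{v\ge1}\frac{(2\theta)^v}{2v}\tr\mathbf W^v\ =\ \det(1-2\theta\mathbf W)^{-1/2},
$$
as required. \hfill$\square$

\end{document}
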